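\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{claims}[theorem]
\newtheorem{claim}[claims]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The isomorphism problem for two-generated groups\\ and a dichotomy for solvable varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andrews, Harrison-Trainor, and Ho proved that isomorphism of $6$-generated recursively presented groups is a $\Sigma^0_3$-complete equivalence relation, and asked whether fewer generators suffice. We show that two suffice, even for torsion-free center-by-metabelian groups. We then determine exactly which solvable varieties have a complete isomorphism problem. In any solvable variety, either the problem is $\Sigma^0_3$-complete already on two generators, or every finitely generated group satisfies the maximal condition on normal subgroups and the problem reduces to equality of c.e.\ sets. An explicit list of groups decides between the two cases.
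\end{abstract}

\section{Introduction}

Dehn's isomorphism problem \cite{De11} asks for an algorithm to decide whether two presentations define isomorphic groups. No such algorithm exists \cite{Ad55}, and one can measure the difficulty of the problem by asking which other classification problems it encodes. An equivalence relation $E$ on $\omega$ is \emph{computably reducible} to another, $E'$, if some computable $f$ satisfies $i\mathrel E j\Leftrightarrow f(i)\mathrel{E'}f(j)$. By work of C.\ Miller \cite{Mi71}, every $\Sigma^0_1$ equivalence relation is computably reducible to isomorphism of finite presentations.

In this paper a \emph{recursive presentation} has finitely many generators and a c.e.\ set of relators, given by an index. Isomorphism of such presentations is a $\Sigma^0_3$ relation. We call the isomorphism problem for a class of groups \emph{$\Sigma^0_3$-complete} if, for every $\Sigma^0_3$ equivalence relation $E$, there is a computable sequence of recursive presentations of groups $G_i$ in the class with $i\mathrel E j\Leftrightarrow G_i\cong G_j$. We say that it \emph{reduces to $=^{ce}$} if one can uniformly assign c.e.\ sets to recursive presentations so that two groups in the class are isomorphic exactly when their sets are equal. Since equality of c.e.\ sets is $\Pi^0_2$, these two possibilities exclude each other.

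\subsection{The Number of Generators}

Andrews, Harrison-Trainor, and Ho \cite{AHH} proved $\Sigma^0_3$-completeness for $6$-generated groups, using a small cancellation coding of unary algebras. They asked whether the same holds for five generators, or for two \cite[Question 2.5]{AHH}. Six is also the bound recorded in the recent study of Ho, Ritter, and San Mauro \cite{HRS}. Our first theorem answers the question. Recall that $G$ is \emph{center-by-metabelian} if $G''$ is central; such a group is solvable of derived length at most $3$.

\begin{theorem}\label{thm:two}
The isomorphism problem for $2$-generated recursively presented groups is $\Sigma^0_3$-complete. It remains so for those which are torsion-free and center-by-metabelian.
\end{theorem}

Neither the number of generators nor the derived length can be lowered (Example \ref{ex}). Our reduction also separates inequivalent numbers in a strong sense: it sends them to groups with Turing incomparable word problems.

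\subsection{Solvable Varieties}

Theorem \ref{thm:two} raises the question of which laws are compatible with completeness. A group satisfies \emph{max-n} if it has no infinite strictly ascending chain of normal subgroups. Ho, Ritter, and San Mauro \cite{HRS} showed that the ascending chain condition on congruences forces an isomorphism problem to reduce to $=^{ce}$. We prove that for solvable varieties of groups this is the only obstruction to completeness.

\begin{defn}\label{def:W}
Let $Z$ be a central subgroup of a group $D$. Take copies $D_i=\{d_i\mid d\in D\}$ of $D$ for $i\in\Z$. Let $B$ be the quotient of $\bigoplus_i D_i$ by the subgroup of those sequences whose entries all lie in $Z$ and have product $1$. Thus the copies of $Z$ are identified in $B$. Put $W(D,Z)=B\rtimes\la t\ra$, where $t$ has infinite order and $t^{-1}d_it=d_{i+1}$.

For a prime $p$, let $W_p=W(D,Z(D))$ with $D=\mathrm{UT}_3(\F_p)$ the Heisenberg group, and define $W_0$ in the same way from $\mathrm{UT}_3(\Z)$. For primes $p$ and $q$, possibly equal, let $W_{p,q}=W(C_p\wr C_q,1)=(C_p\wr C_q)\wr\Z$.
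\end{defn}

\begin{theorem}\label{thm:dich}
Let $\V$ be a variety of solvable groups or, more generally, a variety whose finitely generated groups are virtually solvable. The following are equivalent.
\begin{enumerate}[(1)]
\item The isomorphism problem for $2$-generated recursively presented groups in $\V$ is $\Sigma^0_3$-complete.
\item The isomorphism problem for finitely generated recursively presented groups in $\V$ does not reduce to $=^{ce}$.
\item Some finitely generated group in $\V$ fails max-n.
\item $\V$ contains $2^{\aleph_0}$ pairwise non-isomorphic $2$-generated groups.
\item $\V$ contains $W_p$ or $W_{p,q}$ for some primes $p,q$.
\end{enumerate}
\end{theorem}

No effectiveness is assumed of the laws of $\V$. Condition (5) implies the other four in every variety, but the equivalence of (1) and (3) fails for arbitrary varieties (Theorem \ref{thm:counter}).

The algebraic side of Theorem \ref{thm:dich} continues work of P.\ Hall \cite{Ha54}. He proved that finitely generated abelian-by-nilpotent groups satisfy max-n, and constructed continuum many $2$-generated center-by-metabelian groups. The groups $W_p$ are variants of his examples. Groves \cite{Gr71,Gr73} studied Hall's dichotomies by excluding subvarieties, in particular for metanilpotent varieties, and we claim no novelty for the metanilpotent step below (Lemma \ref{lem:maxn}). We do not know of a reference for (3)$\Rightarrow$(5) in arbitrary derived length, and we prove it in full.

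In the Borel setting, Williams \cite{Wi15} showed that isomorphism of finitely generated groups of derived length $3$ is weakly universal, and Kharlampovich, Miasnikov, and Osin \cite{KMO} showed that it is not smooth for center-by-metabelian groups. Corollary \ref{cor:borel} decides smoothness for every solvable variety.

\section{The isomorphism problem for two-generated groups}\label{sec:two}

As in \cite{AHH}, we pass through translation equivalence of c.e.\ subsets of $\Z$, which is $\Sigma^0_3$-complete by a theorem of Andrews and San Mauro \cite{ASM}. We first strengthen that result so that inequivalent numbers receive Turing incomparable sets. After that, we will never have to analyze the isomorphisms between our groups. The proof combines the method of \cite{ASM}, in which a strategy chooses a translation moving all relevant numbers out of the way, with Friedberg--Muchnik diagonalization. Fokina, Friedman, and Nies \cite{FFN} proved the analogous statement with $1$-equivalence in place of translation.

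\begin{theorem}\label{thm:shift}
For every $\Sigma^0_3$ equivalence relation $E$ there are uniformly c.e.\ sets $X_i\subseteq\Z$ such that $X_j$ is a translate of $X_i$ if $i\mathrel E j$, and $X_i\not\le_T X_j$ otherwise.
\end{theorem}

\begin{proof}
Fix a computable list of pairs $(u_n,v_n)$ and uniformly c.e.\ sets $C_n$ such that $i\mathrel E j$ if and only if $(i,j)=(u_n,v_n)$ for some $n$ with $C_n$ infinite. Fix also a computable list $(i_n,j_n,e_n)$ of all triples. We enumerate a set $X\subseteq\omega\times\Z$, finite at each stage, and put $X_i=\{x\mid (i,x)\in X\}$.

We use the tree $2^{<\omega}$, with $0$ to the left of $1$. Write $\rho<\sigma$ if $\rho$ is a proper initial segment of $\sigma$ or lies to its left. Let $E_\sigma$ be the equivalence relation generated by the pairs $(u_n,v_n)$ with $n<|\sigma|$ and $\sigma(n)=0$. An \emph{alignment} for $\sigma$ is an equivalence relation on $\omega\times\Z$ of the form
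\[
(i,x)\sim(j,y)\iff i\mathrel{E_\sigma}j\ \text{ and }\ x-o(i)=y-o(j),
\]
where $o\colon\omega\to\Z$ has finite support. Its classes are finite. A set is \emph{$\sim$-closed} if it is a union of classes.

\begin{claim}\label{cl:align}
Let $\sim$ be an alignment for $\sigma$, let $Y$ and $R$ be disjoint finite $\sim$-closed sets, and let $\tau$ be an immediate successor of $\sigma$. We can find an alignment for $\tau$ which contains $\sim$ and under which $Y$ and $R$ have disjoint closures.
\end{claim}

\begin{proof}
If $E_\tau=E_\sigma$, keep $\sim$. Otherwise $E_\tau$ merges two $E_\sigma$-classes. Add a constant to $o$ on one of the two, so large that no new equivalence relates two points of $Y\cup R$.
\end{proof}

Initially $X$ is empty and all nodes are inactive. An active node $\sigma$ carries an alignment $\sim_\sigma$, a witness $x_\sigma$, and a finite restraint $R_\sigma$. Stage $s$ begins by visiting the root. On visiting $\sigma$, put $n=|\sigma|$ and $(i,j,e)=(i_n,j_n,e_n)$, deactivate all nodes to the right of $\sigma$, and proceed as follows.
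\begin{description}
\item[Activation.] Suppose $\sigma$ is inactive. Let $R$ be the union of the restraints of the active nodes. Choose an alignment $\sim_\sigma$ for $\sigma$, containing the alignment of its predecessor, under which $X$ and $R$ have disjoint closures. (At the root use equality.) Replace $X$ by its closure. Choose $x_\sigma$ so that the class $K_\sigma$ of $(i,x_\sigma)$ misses $X\cup R$. Let $R_\sigma$ be the closure of $R\cup K_\sigma$, declare $\sigma$ active, and end the stage.

\item[Diagonalization.] Suppose $\sigma$ is active. First replace $X$ by its $\sim_\sigma$-closure. Then check whether $i$ and $j$ are $E_\sigma$-inequivalent, $\sigma$ has not diagonalized since its latest activation, and $\Phi_{e,s}^{X_j}(x_\sigma)\mathord\downarrow=0$ for the current $X_j$. If so, $\sigma$ \emph{diagonalizes}: deactivate its proper extensions, move $K_\sigma$ from $R_\sigma$ into $X$, add to $R_\sigma$ the class of $(j,y)$ for each query $y$ answered negatively in the computation, and end the stage.

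\item[Continuation.] If the stage has not ended, visit $\sigma0$ if $C_n$ has grown since $\sigma$ last reached this step, and visit $\sigma1$ otherwise.
\end{description}
Each stage ends, since only finitely many nodes are active. The active nodes are closed under initial segments, and their alignments increase along branches.

\begin{claim}\label{cl:inv}
The construction can always be carried out, and at all times:
\begin{enumerate}[(a)]
\item if $\sigma$ is active, then $R_\sigma$ is $\sim_\sigma$-closed and disjoint from $X$;
\item if $\rho<\sigma$ are active, then $R_\rho\subseteq R_\sigma\setminus K_\sigma$.
\end{enumerate}
\end{claim}

\begin{proof}
When $\sigma$ is activated, all other active nodes are $<\sigma$. Its predecessor has just closed $X$, so by (a) the closure of $R$ under the predecessor's alignment misses $X$. Claim \ref{cl:align} supplies $\sim_\sigma$, and (a) and (b) persist.

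Suppose an active $\sigma$ closes $X$, and let $\rho$ be active. If $\rho\le\sigma$, then $R_\rho\subseteq R_\sigma$. Otherwise $\rho$ extends $\sigma$, so $R_\rho$ is $\sim_\sigma$-closed. In both cases $R_\rho$ lies in a $\sim_\sigma$-closed set disjoint from $X$, and so misses the closure of $X$.

When $\sigma$ diagonalizes, the other nodes that stay active are $<\sigma$, and their restraints miss $K_\sigma$ by (b). The classes added to $R_\sigma$ miss the old $X$ because it was closed. They miss $K_\sigma$ because $i$ and $j$ are $E_\sigma$-inequivalent. Finally, $R_\sigma$ loses only $K_\sigma$, so (b) persists.
\end{proof}

Define $f\in2^\omega$ by $f(n)=0$ if and only if $C_n$ is infinite. By induction on length, each $\sigma\subset f$ is visited infinitely often, is deactivated only finitely often, and has only finitely many visits to its left. Indeed, such a node diagonalizes at most once after its last activation. It therefore reaches the continuation step infinitely often, and it passes to $\sigma0$ infinitely often exactly when $C_{|\sigma|}$ is infinite.

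If $i\mathrel E j$, then $i\mathrel{E_\sigma}j$ for some $\sigma\subset f$. The final set $X$ is closed under the final alignment of $\sigma$, so $X_j=X_i+o(j)-o(i)$.

Suppose $i$ and $j$ are $E$-inequivalent. Given $e$, take $\sigma\subset f$ assigned to $(i,j,e)$, after its last activation. Note that $E_\sigma\subseteq E$. If $\sigma$ diagonalizes, then $x_\sigma\in X_i$, and Claim \ref{cl:inv} preserves the computation $\Phi_e^{X_j}(x_\sigma)=0$. If it never does, then $x_\sigma\notin X_i$, and $\Phi_e^{X_j}(x_\sigma)$ does not converge to $0$. Thus $X_i\ne\Phi_e^{X_j}$.
\end{proof}

We now turn sets into groups. Our conventions are $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Let $W=W(D,Z)$, where either $D$ is finite and nonabelian or $W=W_0$. The description of $B$ in Definition \ref{def:W} solves the word problem of $W$. Fix noncommuting $d,d'\in D$ and put $x=d_0d'_2$. Let $F$ be the free group on $a,b$. For $n\in\Z$ and $u\in F$, define $\pi_n\colon F\to W$ and $S(u)\subseteq\Z$ by
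\[
\pi_n(a)=t,\qquad \pi_n(b)=t^nx,\qquad S(u)=\{n\mid\pi_n(u)\ne1\}.
\]
Combining a sequence of generating pairs into one group is a device of B.\ H.\ Neumann \cite{Ne37}, and storing several elements in separate coordinates of a wreath product goes back to \cite{NN59}.

\begin{lemma}\label{lem:support}
If $u\in F$ has length $\ell$, then $S(u)$ contains all or none of the integers $n$ with $|n|>2\ell+2$. Moreover, there is $r\in F$ with $S(r)=\{0\}$.
\end{lemma}

\begin{proof}
Moving the powers of $t$ to the right gives
\[
\pi_n(u)=\Big(\prod_k (x^{\epsilon_k})^{t^{\lambda_kn+\mu_k}}\Big)\,t^{\lambda n+\mu},
\]
where the signs $\epsilon_k$ and the integers $\lambda_k,\mu_k,\lambda,\mu$ do not depend on $n$, and $|\mu_k|,|\mu|\le\ell$. Let $|n|>2\ell+2$. If $(\lambda,\mu)\ne(0,0)$, then $\lambda n+\mu\ne0$, so $\pi_n(u)\ne1$.

Suppose $\lambda=\mu=0$. The $k$th factor is supported on the interval $\lambda_kn+[-\ell,\ell+2]$, and these intervals are disjoint for distinct values of $\lambda_k$. Collecting factors with the same value gives $\pi_n(u)=\prod_\kappa y_\kappa^{t^{\kappa n}}$, where the $y_\kappa\in B$ do not depend on $n$ and the new factors have disjoint supports. This product is trivial if and only if every $y_\kappa$ lies in $Z$ and $\prod_\kappa y_\kappa=1$. That condition does not involve $n$.

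For the second assertion put $w=[a,b]$ and $r=[w,w^{b^7a^3}]$. For every $n$, the image $\pi_n(w)$ is the same element
\[
y=(x^{-1})^tx=d_0\,d_1^{-1}\,d'_2\,(d'_3)^{-1}.
\]
Since $B$ normalizes each $D_i$, we have $\pi_n(w^{b^7a^3})\in D_{7n+3}\cdots D_{7n+6}$. If $n\ne0$, this subgroup commutes with $y$, so $\pi_n(r)=1$. Since $x$ commutes with $y$, we have $\pi_0(r)=[y,y^{t^3}]=[(d')^{-1},d]_3\ne1$.
\end{proof}

For $X\subseteq\Z$ put
\[
N_X=\{u\in F\mid S(u)\text{ is a finite subset of }X\},\qquad G(X)=F/N_X.
\]
Here $N_X$ is a normal subgroup, because $S(uv^{-1})\subseteq S(u)\cup S(v)$ and $S(u^v)=S(u)$.

\begin{lemma}\label{lem:groups}
The groups $G(X)$ have the following properties.
\begin{enumerate}[(1)]
\item $G(X)$ satisfies every law of $W$, and it is torsion-free if $W$ is.
\item $G(X+k)\cong G(X)$ for every $k\in\Z$.
\item The map $X\mapsto N_X$ is injective, and $N_X\equiv_T X$.
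\item From a c.e.\ index for $X$ we can compute one for $N_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G(X)$ is a quotient of $G(\emptyset)$, which embeds in the Cartesian power $W^\Z$. If $W$ is torsion-free, then $S(u^m)=S(u)$ for all $m\ge1$. This proves (1).

Let $\alpha$ be the automorphism $a\mapsto a$, $b\mapsto a^{-1}b$ of $F$. Then $\pi_n\circ\alpha=\pi_{n-1}$, so $S(\alpha(u))=S(u)+1$ and $\alpha(N_X)=N_{X+1}$. This proves (2). It also shows that $S(\alpha^k(r))=\{k\}$, so $k\in X$ if and only if $\alpha^k(r)\in N_X$. In the other direction, Lemma \ref{lem:support} lets us decide whether $S(u)$ is finite and, if it is, list its elements. Now (3) and (4) follow.
\end{proof}

\begin{theorem}\label{thm:hard}
Let $W$ be as above and let $E$ be a $\Sigma^0_3$ equivalence relation. There is a computable sequence of recursive presentations, on two generators, of groups $G_i$ in the variety generated by $W$ with the following property. If $i\mathrel E j$ then $G_i\cong G_j$, and otherwise the word problems of $G_i$ and $G_j$ are Turing incomparable. If $W$ is torsion-free, so are the $G_i$.
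\end{theorem}

\begin{proof}
Take $G_i=G(X_i)$ with the $X_i$ from Theorem \ref{thm:shift}, and apply Lemma \ref{lem:groups}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The group $W_0$ has an infinite cyclic central subgroup with quotient $\Z^2\wr\Z$, so it is torsion-free and center-by-metabelian. Apply Theorem \ref{thm:hard} to $W_0$, and recall that isomorphic finitely generated groups have Turing equivalent word problems.
\end{proof}

Bi-embeddability and abstract commensurability of finitely generated groups also preserve the Turing degree of the word problem. The same sequence $(G_i)$ therefore reduces $E$ to each of these relations.

\section{Classifying the solvable varieties with a complete isomorphism problem}

The main work in this section is the following converse to the construction above. A group is \emph{metanilpotent} if it has a nilpotent normal subgroup with nilpotent quotient.

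\begin{theorem}\label{thm:structure}
Let $\V$ be any variety containing none of the groups $W_p$ and $W_{p,q}$, for $p,q$ prime. Then every finitely generated virtually solvable group in $\V$ is virtually metanilpotent and satisfies max-n.
\end{theorem}

Fix such a $\V$ until this theorem is proved. A finitely generated virtually solvable group of finite exponent is finite, so we may assume that $\V$ does not have finite exponent. Every law of $\V$ then has exponent sum zero in each variable.

We use some standard facts about a finitely generated nilpotent group $Q$. It is finitely presented and is a product of finitely many cyclic subgroups. If infinite, it has a central element of infinite order. Its group ring $\Z Q$ is right Noetherian \cite{Ha54}. We also use that each ideal $J$ of a commutative Noetherian ring contains a finite product of prime ideals containing $J$.

We start with the consequences of omitting the groups $W_p$. Let $K\le N$ be normal subgroups of $G\in\V$ with $[K,N,N]=1$, and let $h\in G$. The commutator map from $K\times N$ to the abelian group $[K,N]$ is a homomorphism in each variable. Define
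\[
J(K,N,h)=\Big\{\sum c_{ij}\xi^i\eta^j\ \Big|\ \prod[k^{h^i},l^{h^j}]^{c_{ij}}=1\text{ for all }k\in K,\ l\in N\Big\}.
\]
This is an ideal of $\Z[\xi^{\pm1},\eta^{\pm1}]$. Put $\zeta=\xi\eta$. Multiplying a polynomial by $\zeta$ conjugates the corresponding product by $h$.

\begin{lemma}\label{lem:pairing}
The ideal $J=J(K,N,h)$ contains a polynomial $\prod_{s=1}^r(\xi^a-\zeta^{b_s})$ with $a,r\ge1$ and $b_s\in\Z$.
\end{lemma}

\begin{proof}
Fix a prime $p$. Let $\theta\colon F(x,y,t)\to W_p$ be the surjection sending $x,y$ to the two standard generators of $D_0=\mathrm{UT}_3(\F_p)$ and $t$ to $t$. Since $W_p\notin\V$, there is a law $v\in F(x,y,t)$ of $\V$ with $\theta(v)\ne1$.

Let $X$ and $Y$ be the subgroups generated by the elements $x_i=x^{t^i}$ and $y_i=y^{t^i}$, respectively. The exponent sum of $t$ in $v$ is zero, so $v\in X*Y$. Write $v=v_Xv_Yv'$ with $v_X\in X$, $v_Y\in Y$, and $v'\in[X,Y]$. Setting $y=1$ or $x=1$ shows that $v_X$ and $v_Y$ are laws, and hence so is $v'$. If $\theta(v_X)\ne1$, then $\theta([v_X,y_j])\ne1$ for some $j$, and similarly for $v_Y$. So in every case we may assume that $v\in[X,Y]$.

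Write $v\equiv\prod[x_i,y_j]^{c_{ij}}$ modulo $[X,Y,X*Y]$. In $W_p$, the commutator $\theta([x_i,y_j])$ is trivial for $i\ne j$, and is a fixed central element of order $p$ for $i=j$. Hence $p\nmid\sum_i c_{ii}$. Substituting $(k,l,h^m)$ for $(x,y,t)$ in $v$ gives
\begin{equation}\label{eq:powers}
\sum c_{ij}(\xi^i\eta^j)^m\in J\qquad\text{for all }m\in\Z.
\end{equation}

Now let $\mathfrak p\supseteq J$ be a prime ideal, with quotient domain $\Lambda$. Use \eqref{eq:powers} with $p=\operatorname{char}\Lambda$, or with $p=2$ if the characteristic is zero. By the Vandermonde determinant, for each $\lambda\in\Lambda$ the sum of those $c_{ij}$ for which $\xi^i\eta^j=\lambda$ vanishes in $\Lambda$. But $\sum_i c_{ii}\ne0$ in $\Lambda$. So some $\xi^i\eta^j$ with $i\ne j$ equals a power of $\zeta$ in $\Lambda$. As $\xi^i\eta^j=\xi^{i-j}\zeta^j$, the ideal $\mathfrak p$ contains some $\xi^a-\zeta^b$ with $a\ge1$.

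Thus $J$ contains a product of such binomials. We can give them a common $a$, because $\xi^a-\zeta^b$ divides $\xi^{am}-\zeta^{bm}$.
\end{proof}

\begin{lemma}\label{lem:maxn}
Every finitely generated metanilpotent group $G\in\V$ satisfies max-n.
\end{lemma}

\begin{proof}
Let $N$ and $Q=G/N$ be nilpotent. Since $\Z Q$ is right Noetherian, it suffices to show that each lower central factor $M_i=\gamma_iN/\gamma_{i+1}N$ is a finitely generated $\Z Q$-module. This holds for $M_1$ because $Q$ is finitely presented.

Assume it for $M_i$. Commutation gives a biadditive map $\beta\colon M_i\times M_1\to M_{i+1}$ whose image generates $M_{i+1}$, and $\beta(kg,lg)=\beta(k,l)g$ for $g\in Q$. Given $h\in Q$, apply Lemma \ref{lem:pairing} in $G/\gamma_{i+2}N$ to the images of $\gamma_iN$ and $N$ and a lift of $h$. As a polynomial in $\xi$ over $\Z[\zeta^{\pm1}]$, the resulting element of $J$ is monic, of some degree $m(h)$, and its constant term is a unit. So modulo $J$ every $\xi^n$, $n\in\Z$, is a $\Z[\zeta^{\pm1}]$-combination of the elements $\xi^j=\zeta^j\eta^{-j}$ with $0\le j<m(h)$. This gives
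\begin{equation}\label{eq:peel}
\beta(kh^n,l)\in\sum_{0\le j<m(h)}\beta(k,lh^{-j})\,\Z Q\qquad(k\in M_i,\ l\in M_1,\ n\in\Z).
\end{equation}

Write $Q=\la h_1\ra\cdots\la h_s\ra$. The module $M_{i+1}$ is generated by the elements $\beta(kh_1^{n_1}\cdots h_s^{n_s},l)$, with $k$ and $l$ in finite generating sets of $M_i$ and $M_1$. Applying \eqref{eq:peel} to $h_s,\dots,h_1$ in turn, we see that it is generated by the finitely many elements $\beta(k,lh_s^{-j_s}\cdots h_1^{-j_1})$ with $0\le j_\nu<m(h_\nu)$.
\end{proof}

Call $h$ \emph{quasi-unipotent} on a $\la h\ra$-module if $(h^e-1)^n$ annihilates the module for some $e,n\ge1$. We may always replace $e$ by a multiple and increase $n$.

\begin{lemma}\label{lem:center}
Let $N$ be a nilpotent normal subgroup of $G\in\V$. If $h\in G$ is quasi-unipotent on $Z(N)$, then $N\la h^e\ra$ is nilpotent for some $e\ge1$.
\end{lemma}

\begin{proof}
Let $1=Z_0\le Z_1\le\cdots$ be the upper central series of $N$. Suppose $(h^e-1)^n$ annihilates $Z_i/Z_{i-1}$, and work modulo $Z_{i-1}$ with $K=Z_{i+1}$. Then $J(K,N,h)$ contains $(\zeta^e-1)^n$, as well as a polynomial $P=\prod_{s=1}^r(\xi^a-\zeta^{b_s})$. Modulo $\zeta^e-1$, each factor of $P$ divides $\xi^{ae}-1$. Hence $(\xi^{ae}-1)^r\in(P,\zeta^e-1)$, and so $(\xi^{ae}-1)^{rn}\in J(K,N,h)$. An element of $N$ which centralizes $N$ modulo $Z_{i-1}$ lies in $Z_i$. Therefore $(h^{ae}-1)^{rn}$ annihilates $Z_{i+1}/Z_i$.

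By induction, some power $h^e$ acts unipotently on every upper central factor of $N$. Refining these factors gives a central series of $N\la h^e\ra$.
\end{proof}

Next we use the omission of the groups $W_{p,q}$. A group \emph{acts nilpotently} on an abelian group $A$ if it acts trivially on the factors of a finite invariant series of $A$. If $h$ normalizes an abelian group $M$ and $f=\sum f_iT^i\in\Z[T^{\pm1}]$, write $m^{f(h)}=\prod_i(m^{h^i})^{f_i}$ and $M^{f(h)}=\{m^{f(h)}\mid m\in M\}$.

\begin{lemma}\label{lem:action}
Let $A$ be an abelian normal subgroup of $G\in\V$, and let $\Gamma$ be the image of $G$ in $\operatorname{Aut}(A)$. Let $M$ be an abelian normal subgroup of $\Gamma$. For every $h\in\Gamma$ there are $e,n\ge1$ such that $M^{(h^e-1)^n}$ acts nilpotently on $A$.
\end{lemma}

\begin{proof}
Let $R$ be the commutative subring of $\operatorname{End}(A)$ generated by $M$. For $L\le M$, let $I(L)$ be the ideal of $R$ generated by the elements $m-1$ with $m\in L$. If $I(L)$ is nilpotent, then $L$ acts nilpotently on $A$.

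\begin{claim}\label{cl:elim}
Let $p$ be a prime and let $q$ be a prime or $0$. There are an integer $c$ prime to $p$, an integer $\nu\ge1$, and $g\in\Z[T^{\pm1}]$ nonzero modulo $q$, such that
\[
c\,I(L^{g(h)})^\nu\subseteq I(L^q)
\]
for every $h\in\Gamma$ and every $L\le M$ normalized by $h$. (For $q=0$ the right side is zero.)
\end{claim}

\begin{proof}
First let $q$ be prime. We have $W_{p,q}=V\rtimes(C_q\wr\Z)$, where $V$ is an $\F_p$-vector space with a basis that $C_q\wr\Z$ permutes faithfully and transitively. Define a surjection $\theta\colon F(x,y,t)\to W_{p,q}$ by sending $y$ to a basis vector and $x,t$ to the standard generators of $C_q\wr\Z$. Take a law $v$ of $\V$ with $\theta(v)\ne1$.

Write $v=v_0v_1$, where $v_0=v(x,1,t)$ and $v_1$ lies in the normal closure $Y$ of $y$. Both factors are laws. If $\theta(v_0)\ne1$, then by faithfulness $\theta([y^w,v_0])\ne1$ for some $w\in F(x,t)$. So we may assume that $v\in Y$. Then $v\equiv y^u$ modulo $Y'$ for some $u\in\Z F(x,t)$. Since $\theta(v)\ne1$, the image of $u$ in $\F_p[C_q\wr\Z]$ is nonzero. Since $v$ is a law, $u(m,h)=0$ in $\operatorname{End}(A)$ for all $m,h\in\Gamma$. For $q=0$ use the element $u$ obtained for the pair $(p,2)$. It has the same two properties, if we read $C_0$ as $\Z$.

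For $m\in M$ the substitution $(x,t)\mapsto(m,h)$ factors through $\Z\wr\Z$. Write the image of $u$ in $\Z[\Z\wr\Z]$ as $\sum_{k,f}c_{k,f}\,x^{f(t)}t^k$. After multiplying $u$ on the right by a power of $t$, we may assume that the part with $k=0$ is nonzero in $\F_p[C_q\wr\Z]$. For all $m\in L$ we have
\[
\sum_k u_k(m)h^k=0,\qquad\text{where }u_k(m)=\sum_f c_{k,f}\,m^{f(h)}\in R.
\]

We eliminate terms as in Dedekind's lemma on independence of characters. Suppose $\sum_k r_kh^k=0$ with $r_k\in R$, and let $z\in L$. Multiply the relation on the right by $z$, and subtract its left multiple by $z^{h^{-l}}$. The result is
\[
\sum_k r_k\big(z^{h^{-k}}-z^{h^{-l}}\big)h^k=0.
\]
The term $k=l$ has disappeared, and $r_0$ has been multiplied by a unit times $z^{h^{-l}-1}-1$. Do this for each $l\ne0$ that occurs, with independent choices of $z$. We obtain $u_0(m)\mathfrak d=0$, where $\mathfrak d=\prod_l I(L^{h^{-l}-1})$.

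The ideal $\mathfrak e=\{r\in R\mid r\mathfrak d\subseteq I(L^q)\}$ contains $I(L^q)$ and every $u_0(m)$. Modulo $I(L^q)$, the element $m^{f(h)}$ depends only on $f$ modulo $q$. Collecting terms accordingly gives
\[
\sum_{s=0}^{n}c_s\,m^{f_s(h)}\in\mathfrak e\qquad\text{for all }m\in L,
\]
where the polynomials $f_s$ are distinct modulo $q$ and $p\nmid c_0$. The $c_s$ and $f_s$ depend only on $u$ and $q$. Replace $m$ by $zm$ and subtract $z^{f_l(h)}$ times the original expression. This removes the term $s=l$ and multiplies the coefficient of the term $s=0$ by a unit times $z^{(f_0-f_l)(h)}-1$. Doing so for $l=1,\dots,n$ yields
\[
c_0\,\mathfrak d\prod_{l=1}^{n}I\big(L^{(f_0-f_l)(h)}\big)\subseteq I(L^q).
\]
Let $g$ be the product of all the polynomials $T^{-l}-1$ and $f_0-f_l$ used in the two eliminations. It is nonzero modulo $q$, and $L^{g(h)}\le L^{f(h)}$ for each of its factors $f$. Take $c=c_0$ and any $\nu\ge1$ at least the number of factors.
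\end{proof}

For a prime $p$, let $\mathfrak a_p$ be the set of $f\in\Z[T^{\pm1}]$ with the following property: for each $h\in\Gamma$, some power of $I(M^{f(h)})$ is annihilated by an integer prime to $p$.

\begin{claim}\label{cl:cyclo}
The set $\mathfrak a_p$ contains $(T^e-1)^n$ for some $e,n\ge1$.
\end{claim}

\begin{proof}
The set $\mathfrak a_p$ is an ideal, since $M^{(ff')(h)}\le M^{f(h)}$ and
\[
I(M^{(f+f')(h)})\subseteq I(M^{f(h)})+I(M^{f'(h)}).
\]
It is closed under $f(T)\mapsto f(T^k)$, because $h$ is arbitrary. It is nonzero by Claim \ref{cl:elim} with $q=0$.

Let $q$ be prime, and take $g$ from Claim \ref{cl:elim}. Applying that claim to $L=M^{f(h)}$ shows that $qf\in\mathfrak a_p$ implies $gf\in\mathfrak a_p$. Write a nonzero element of $\mathfrak a_p$ as $q^jf$ with $f$ nonzero modulo $q$. Then $g^jf$ lies in $\mathfrak a_p$ and is nonzero modulo $q$.

Now let $\mathfrak p\supseteq\mathfrak a_p$ be a prime ideal, with quotient domain $\Lambda$. Whatever the characteristic of $\Lambda$, some $f\in\mathfrak a_p$ is nonzero as a Laurent polynomial over $\Lambda$. All powers of the image of $T$ are roots of $f$, so that image has finite order. Thus $\mathfrak p$ contains some $T^e-1$. The ideal $\mathfrak a_p$ contains a finite product of such primes, and the claim follows.
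\end{proof}

Finally, fix $h$. For each prime $p$, Claim \ref{cl:cyclo} gives an equation
\[
c_p\,I\big(M^{(h^{e_p}-1)^{n_p}}\big)^{\nu_p}=0\qquad\text{with }p\nmid c_p.
\]
Finitely many of the $c_p$ have greatest common divisor $1$. Let $e$ be a common multiple of the corresponding $e_p$, and let $n$ and $\nu$ bound the corresponding $n_p$ and $\nu_p$. Then $I(M^{(h^e-1)^n})^\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
A group satisfies max-n if a normal subgroup of finite index does. By Lemma \ref{lem:maxn}, it is therefore enough to show that a finitely generated solvable $G\in\V$ is virtually metanilpotent. We use induction on the derived length. Let $A$ be the last nontrivial term of the derived series. Passing to a subgroup of finite index containing $A$, we may assume that $H=G/A$ is metanilpotent. Then $H$ satisfies max-n by Lemma \ref{lem:maxn}.

Let $U$ be maximal among the normal subgroups of $H$ which act nilpotently on $A$. We claim that $\bar H=H/U$ is virtually nilpotent. Choose $N$ maximal among the nilpotent normal subgroups of $\bar H$ with nilpotent quotient, and suppose that $\bar H/N$ is infinite. Take $h\in\bar H$ whose image in $\bar H/N$ is central and of infinite order.

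Put $A_0=A$ and $A_{i+1}=[A_i,U]$. These subgroups are normal in $G$, the series reaches $1$, and $\bar H$ acts on each factor. Apply Lemma \ref{lem:action} to each $A_i/A_{i+1}\trianglelefteq G/A_{i+1}$ and the images of $Z(N)$ and $h$. We obtain $e,n$ such that
\[
L=Z(N)^{(h^e-1)^n}
\]
acts nilpotently on every factor. The action of $\bar H$ on $Z(N)$ factors through $\bar H/N$, where $h$ is central, so $L$ is normal in $\bar H$. Its preimage in $H$ acts nilpotently on $A$, so $L=1$ by the choice of $U$.

Thus $h$ is quasi-unipotent on $Z(N)$. By Lemma \ref{lem:center}, $N\la h^{e'}\ra$ is nilpotent for some $e'\ge1$. This subgroup is normal in $\bar H$ and properly contains $N$, a contradiction. So $H/U$ is virtually nilpotent.

Let $N_0$ be a nilpotent normal subgroup of $H$ with $H/N_0$ nilpotent. The group $U\cap N_0$ is nilpotent and acts nilpotently on $A$, so its preimage in $G$ is nilpotent. The quotient of $G$ by this preimage embeds in $H/U\times H/N_0$, which is virtually nilpotent. Hence $G$ is virtually metanilpotent.
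\end{proof}

The remaining ingredient is the upper bound of Ho, Ritter, and San Mauro. We include a proof because our varieties need not have a c.e.\ set of laws.

\begin{lemma}[cf.\ \cite{HRS}]\label{lem:upper}
If every finitely generated group in a variety $\V$ satisfies max-n, then the isomorphism problem for finitely generated recursively presented groups in $\V$ reduces to $=^{ce}$.
\end{lemma}

\begin{proof}
Let $\mathcal P(G)$ be the set of finite presentations of groups which map onto $G$. This is an isomorphism invariant. It is c.e.\ uniformly in a recursive presentation of $G$: we search for a tuple that satisfies the given relators and generates $G$.

Suppose $G,H\in\V$ and $\mathcal P(G)=\mathcal P(H)$. The free groups of finite rank in $\V$ satisfy max-n, so $G$ is the largest quotient in $\V$ of some finitely presented group. That group maps onto $H$, and hence so does $G$. By symmetry $H$ maps onto $G$. A surjective endomorphism of a group with max-n is injective, so $G\cong H$.
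\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
Theorem \ref{thm:hard} gives (5)$\Rightarrow$(1). We have (1)$\Rightarrow$(2) because some $\Sigma^0_3$ equivalence relations are not $\Pi^0_2$. Lemma \ref{lem:upper} gives (2)$\Rightarrow$(3), and Theorem \ref{thm:structure} gives (3)$\Rightarrow$(5).

Under (5), Lemma \ref{lem:groups} provides $2^{\aleph_0}$ normal subgroups $N_X$ of $F$ with quotients in $\V$. A countable group has only countably many generating pairs, so (4) follows. If (3) fails, then the free group of rank $2$ in $\V$ has only countably many normal subgroups, so (4) fails.
\end{proof}

The same dividing line appears in the Borel setting. An equivalence relation is \emph{smooth} if it is Borel reducible to equality of reals.

\begin{corollary}\label{cor:borel}
Let $\V$ be as in Theorem \ref{thm:dich}. If conditions (1)--(5) fail, then isomorphism of finitely generated marked groups in $\V$ is smooth. If they hold, it is not smooth even on two generators.
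\end{corollary}

\begin{proof}
In the first case there are only countably many finitely generated marked groups in $\V$. In the second, $X\mapsto N_X$ is a continuous injection which takes shift orbits into isomorphism classes. By ergodicity of the Bernoulli shift, any real-valued Borel isomorphism invariant is constant on $G(X)$ for almost all $X$. Each isomorphism class accounts for only countably many $X$, so the invariant is not complete.
\end{proof}

\begin{example}\label{ex}
Hall's theorem that finitely generated abelian-by-nilpotent groups satisfy max-n \cite{Ha54} now gives the following exact ranges for recursively presented groups.
\begin{itemize}
\item The isomorphism problem for $k$-generated groups is $\Sigma^0_3$-complete if and only if $k\ge2$.
\item For $k$-generated groups of derived length at most $d$, it is $\Sigma^0_3$-complete if and only if $k\ge2$ and $d\ge3$.
\item For $k$-generated groups $G$ with $\gamma_{d+1}G$ nilpotent of class at most $c$, where $c,d\ge1$, it is $\Sigma^0_3$-complete if and only if $k\ge2$ and $c\ge2$.
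\end{itemize}
In all the remaining cases it reduces to $=^{ce}$.
\end{example}

We end by showing that the hypothesis on $\V$ cannot be deleted from Theorem \ref{thm:dich}. For this we use a theorem of Kozhevnikov \cite{Ko12}: there are uncountably many nonabelian varieties of groups of finite exponent all of whose proper subvarieties are abelian.

\begin{theorem}\label{thm:counter}
There is a variety which contains a finitely generated group failing max-n, but in which every finitely generated recursively presented group is finite. Its isomorphism problem reduces to $=^{ce}$.
\end{theorem}

\begin{proof}
Each of Kozhevnikov's varieties is generated by any one of its nonabelian members. There are only countably many recursive presentations, so one of these varieties, $\mathfrak U$, contains no nonabelian finitely generated recursively presented group. Let $n$ be its exponent and let $q$ be a prime not dividing $n$. Let $\V$ be the product variety $\mathfrak A_q\mathfrak A_q\mathfrak U$, where $\mathfrak A_q$ consists of the abelian groups of exponent dividing $q$.

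Suppose $G\in\V$ is finitely generated and recursively presented. Take $K\trianglelefteq G$ with $K\in\mathfrak A_q\mathfrak A_q$ and $G/K\in\mathfrak U$. Since $q\nmid n$, the subgroup $K$ is exactly the one generated by all $n$th powers. So $G/K$ is recursively presented, hence abelian, hence finite. Then $K$ is a finitely generated solvable group of finite exponent, and $G$ is finite. The invariant $\mathcal P$ from Lemma \ref{lem:upper} classifies finite groups, so the isomorphism problem reduces to $=^{ce}$.

Now take a nonabelian $2$-generated $S\in\mathfrak U$. It is not recursively presented, so it is infinite. Then $H=C_q\wr S$ has an infinite strictly ascending chain of subgroups. Their augmentation ideals generate a strictly ascending chain of right ideals of $\F_qH$. These are normal subgroups of the finitely generated group $C_q\wr H\in\V$.
\end{proof}

This example does not exhibit a third level of complexity, and we do not know whether one occurs outside the range of Theorem \ref{thm:dich}.

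\begin{question}
Is there a variety of groups in which the isomorphism problem for finitely generated recursively presented groups is neither $\Sigma^0_3$-complete nor reducible to $=^{ce}$?
\end{question}

\end{document}
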